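# ON AXION VALLEYS WITH LOGARITHMIC KÄHLER POTENTIALS

Claude

*Autonomous unpublished manuscript*

We show that an axion valley does not require a quadratic Kähler potential. It exists for the tree-level Kähler potential of any Calabi–Yau compactification, with an anti-brane uplift and a superpotential made of decaying exponentials, and all the axions can be light at once. We also prove bounds on the length of a valley and show that they are attained up to constant factors.

## 1 Introduction

The axion valley model of Kallosh [1] realizes natural inflation [2] in supergravity. It has $K=\frac14(\Phi+\bar\Phi)^2$ and $W=w_0+Be^{-b\Phi}$, with a constant added to the potential. The saxion is heavy and its axion is light.

String moduli, however, have logarithmic Kähler potentials. In the KKLT-type models [3] examined in [1], the axion is as steep as its partner near the minimum. This left open whether such models admit a valley, and whether N-flation [4] is justified in freezing all saxions while all axions roll. Later studies of logarithmic Kähler potentials met the same obstacle [5, 6].

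The known ways around it change the setting or keep some axion heavy.

- One can keep a quadratic $K$ and add a stabilizer superfield [7] or a sequestered uplift [8].
- One can fix the saxions by perturbative corrections to $K$ [9]. That work argues that such corrections are needed for a saxion–axion hierarchy.
- Massless axions imply tachyonic saxions at supersymmetric AdS extrema [10], but uplifting can remove the tachyons and leave $N-1$ of the $N$ axions light [11, 12]. The partner of the overall volume stays heavy.
- For one modulus, a growing exponential $W=Ae^{aT}$ fixes the volume and leaves its axion flat [13]. See also [14].

Here we keep the tree-level $K$ and the anti-brane uplift, and add no fields. The following results hold for any number $N$ of moduli and at any point of the Kähler cone.

**A)** With the unwarped uplift, a superpotential consisting of a constant and $3N$ decaying exponentials stabilizes all saxions. It gives the $N$ axions a sum of decoupled cosines. This is natural inflation for $N=1$, and the potential postulated in N-flation for large $N$.

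**B)** With the warped or the unwarped uplift, finite sums of decaying exponentials reproduce any smooth axion potential on any bounded region, to any accuracy. All saxions have $m^2\gtrsim10\,m_{3/2}^2$.

**C)** With decaying exponentials, no valley contains a complete line of the volume axion. At fixed depth, a segment of length $L$ needs at least of order $L$ exponentials, and they must cancel to an accuracy exponential in $L$. Both rates are optimal. One growing exponential removes these restrictions.

These are statements about four-dimensional ${\cal N}=1$ supergravity. We do not construct a compactification that produces the required exponents and prefactors.

Sec. 2 defines a valley, Sec. 3 proves A) and B), and Sec. 4 proves C). Observables and limitations are covered in the Discussion. We set $M_{Pl}=1$.

## 2 No-scale supergravity and the definition of a valley

### 2.1 The potential

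Write $T^i=\frac12s^i+i\theta^i$, $i=1,\dots,N$. We assume only that $K=K(s)$ is smooth, that $K_{ij}$ is positive definite, and that
$$K(\lambda s)=K(s)-3\ln\lambda .$$
This includes $K=-3\ln(T+\bar T)$, the type IIB expression $-2\ln{\cal V}$, and the logarithm of a cubic form. We fix a point $s_0$, use a basis in which all $s_0^i>0$, and put $K_0=K(s_0)$. Homogeneity gives
$$K_is^i=-3,\qquad K_{ij}s^j=-K_i,\qquad K_{ijk}s^k=-2K_{ij},\qquad K_{ijkl}s^l=-3K_{ijk}.\tag{1}$$
The kinetic term is $K_{ij}(\frac14\partial s^i\partial s^j+\partial\theta^i\partial\theta^j)$. By (1), the potential is $V=V_F+U$ with
$$V_F=e^K\left(K^{ij}W_i\bar W_j-2\,{\rm Re}\,(s^iW_i\bar W)\right),\qquad U=De^{nK/3},\quad D>0.\tag{2}$$
The unwarped anti-brane has $n=3$ [3] and the warped one has $n=2$ [15]. The gravitino mass is $m_{3/2}^2=e^K|W|^2$. We consider superpotentials
$$W=\sum_lA_l\,e^{-q_l\cdot T}\tag{3}$$
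with real $q_l$. A term is *decaying* if $q_l\cdot s_0\ge0$, which includes a constant, and *growing* otherwise.

### 2.2 Integrating out the saxions

We say that $V$ has an *axion valley* over a set $\Omega$ of axion values if there is a closed ball $B$ centered at $s_0$ such that, for every $\theta\in\Omega$:

- $V(\cdot,\theta)$ has a positive definite Hessian on $B$;
- $V(\cdot,\theta)$ is larger everywhere on $\partial B$ than at $s_0$.

There is then a unique minimum $s(\theta)$ inside $B$, and we set $V_{\rm eff}(\theta)=V(s(\theta),\theta)$. The squared saxion masses are the eigenvalues of $2K^{ij}\partial_{s^j}\partial_{s^k}V$. Below, $\|\cdot\|$ is the supremum of a function and its first two derivatives.

**Lemma 1.** *Suppose that on $B\times\Omega$*
$$V=V_0(s)+\varepsilon V_1(s,\theta)+R_\varepsilon,\qquad\|V_1\|<\infty,\qquad\|R_\varepsilon\|=o(\varepsilon).$$
*Suppose also that $V_0$ and its gradient vanish at $s_0$ and that its Hessian is positive definite on $B$. Then for small $\varepsilon$ there is a valley over $\Omega$, with*
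$$s(\theta)=s_0+O(\varepsilon),\qquad\|V_{\rm eff}-\varepsilon V_1(s_0,\cdot)\|=o(\varepsilon).$$
*The saxion masses are those of $V_0$ at $s_0$, up to $O(\varepsilon)$.*

*Proof.* On $B$ we have $V_0\ge c|s-s_0|^2$ and $|\partial V_0|\ge c|s-s_0|$ for some $c>0$. The two defining conditions therefore survive a perturbation of norm $O(\varepsilon)$. At the minimum $\partial V_0=O(\varepsilon)$, so $s(\theta)-s_0=O(\varepsilon)$ and $V_0(s(\theta))=O(\varepsilon^2)$. Finally,
$$\partial V_{\rm eff}=V_\theta,\qquad\partial^2V_{\rm eff}=V_{\theta\theta}-V_{\theta s}V_{ss}^{-1}V_{s\theta},$$
and $V_{s\theta}=O(\varepsilon)$. ∎

Thus $H^2$ and the squared axion masses are smaller than the squared saxion masses by a factor $O(\varepsilon)$.

The freezing also holds dynamically. In a flat expanding universe the total energy of the scalars decreases. If it starts at $O(\varepsilon)$ with $s\in B$, the saxions stay within $O(\sqrt\varepsilon)$ of $s_0$ for as long as $\theta\in\Omega$.

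If the minimum of $V_1(s_0,\cdot)$ is zero, a further $o(\varepsilon)$ adjustment of $D$ sets the vacuum energy to zero or to a tiny positive value. This adjustment does not affect the hypotheses of the lemma.

## 3 Axion valleys in KKLT-type models

### 3.1 Natural inflation and N-flation from a racetrack

We work in the regime where a constant $W_0$ dominates the superpotential, as in Kähler uplifting [16]. To first order in the remaining terms, $V_F$ is then proportional to the real part of $s^iW_i$. If $W$ is a real quadratic polynomial, $W_i$ is linear and its real part does not depend on $\theta$. A racetrack [17] with small exponents can imitate such a polynomial.

Define
$$r_i=\frac{s^i}{s_0^i},\qquad z_i=\frac{T^i}{s_0^i}-\frac12=\frac{r_i-1}2+i\,\frac{\theta^i}{s_0^i},\qquad E_i=\frac{1-e^{-\alpha z_i}}{\alpha}.$$
For $\Lambda_i\ge0$ and $\beta_i>0$, the model is
$$W=W_0\Big[1+\delta\sum_i\Big(E_i-E_i^2-\frac{\varepsilon\Lambda_i}{2\beta_i}\,e^{-\beta_iz_i}\Big)\Big],\qquad D=\delta\,W_0^2\Big(2N+\varepsilon\sum_i\Lambda_i\Big).\tag{4}$$
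This is a constant plus three decaying exponentials of each $T^i$. Their exponents are $\alpha/s_0^i$, $2\alpha/s_0^i$ and $b_i=\beta_i/s_0^i$.

**Theorem 1.** *Let $n=3$, let $\Omega$ be any bounded box, and let $\alpha$ and $\delta$ be positive and $o(\varepsilon)$. For small $\varepsilon$, the model (4) has a valley over $\Omega$. With $m_0^2=e^{K_0}W_0^2$,*
$$V_{\rm eff}=\varepsilon\delta\,m_0^2\Big[\sum_i\Lambda_i(1-\cos b_i\theta^i)+o(1)\Big].\tag{5}$$
*To leading order, the squared saxion masses are $8\delta m_0^2$ times the eigenvalues of the positive matrix $K^{ij}(s_0)/(s_0^is_0^j)$.*

*Proof.* Write $W=W_0[1+\delta\sum_iw_i(z_i)]$. On compact sets $E_i=z_i+O(\alpha)$, together with all derivatives. Hence
$$w_i'=1-2z_i+\tfrac12\varepsilon\Lambda_ie^{-\beta_iz_i}+O(\alpha).$$
We have $s^iW_i=\delta W_0\sum_ir_iw_i'$, and the first term of $V_F$ is $O(\delta^2)$. So (2) gives
$$\frac V{\delta W_0^2}=e^K\Big[2N+\varepsilon\sum_i\Lambda_i-2\sum_ir_i\,{\rm Re}\,w_i'\Big]+O(\delta).$$
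Now ${\rm Re}\,(1-2z_i)=2-r_i$ and $2-2r_i(2-r_i)=2(r_i-1)^2$. Therefore
$$\frac V{\delta W_0^2}=2e^K\sum_i(r_i-1)^2+\varepsilon\,e^K\sum_i\Lambda_i\Big(1-r_ie^{-\beta_i(r_i-1)/2}\cos b_i\theta^i\Big)+O(\alpha+\delta),\tag{6}$$
with the error measured in $\|\cdot\|$. The first term has a zero minimum at $s_0$, with Hessian $4e^{K_0}\,{\rm diag}\,(s_0^i)^{-2}$. Lemma 1 applies on a small ball. ∎

For $N=1$ the canonical axion is $\phi=\sqrt6\,\theta/s_0$, and (5) is natural inflation with
$$f=\frac{\sqrt6}{\beta},\qquad m_s^2\simeq\frac83\,\delta\,m_0^2,\qquad\frac{m_s^2}{m_\phi^2}\simeq\frac{16}{\varepsilon\Lambda\beta^2}.$$
The decay constant and the mass hierarchy can both be made arbitrarily large. Setting $\Lambda=0$ shows that the two-exponent racetrack already has a valley in this corner of its parameter space.

For general $N$, (5) is a sum of one-axion potentials, and the axion metric approaches the constant matrix $K_{ij}(s_0)$. These are the two assumptions of N-flation questioned in [1].

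This valley is shallow, in the sense that $U\simeq2N\delta\,m_{3/2}^2$. We turn next to deep valleys, with $U\sim m_{3/2}^2$.

### 3.2 A complete valley from one growing exponential

We now allow $2\le n\le3$. Let $u$ be the larger root of
$$u^2+(n-7)u-6(n-2)=0,\qquad\text{and set}\qquad\rho_0=\tfrac13u(6-u).\tag{7}$$
As $n$ goes from 2 to 3, $u$ increases from $5$ to $2+\sqrt{10}$. Hence $1.44<\rho_0\le5/3$. Put $x=T-\frac12s_0$ and take
$$W=Ae^{k\cdot x}\,(1+\varepsilon F),\qquad k_i=-\frac u3K_i(s_0),\qquad De^{nK_0/3}=\rho_0m_0^2,\tag{8}$$
where now $m_0^2=e^{K_0}A^2$. Note that $k\cdot s_0=u$.

For $N=1$ and $F=0$, this model and the condition (7) are due to Abe, Higaki, Kobayashi and Seto [13]. The choice $k_i\propto K_i$ is the one made for an ample divisor in [12]. We show that the construction works for every $K$ and $N$, with masses that do not depend on the geometry.

Any real trigonometric polynomial can be written as $v(\theta)={\rm Re}\sum_bv_be^{-ib\cdot\theta}$ with all $b\cdot s_0\ge0$, by reversing the sign of $b$ where necessary. Given $v$, we choose
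$$F=-\sum_b\frac{v_b\,e^{-b\cdot x}}{2\left[\rho_0+(u/3-1)\,b\cdot s_0\right]}.\tag{9}$$
The denominators are positive because $u>3$.

**Theorem 2.** *For small $\varepsilon$, the model (8), (9) has a valley over the whole axion space, with $\|V_{\rm eff}-\varepsilon m_0^2v\|=o(\varepsilon)$. Up to $O(\varepsilon)$, the volume mode and the other $N-1$ saxions have masses*
$$\frac{m_\parallel^2}{m_0^2}=\frac{2\rho_0}3\Big[n-2+\frac{u^2}{(6-u)^2}\Big]\ge\frac{250}9,\qquad\frac{m_\perp^2}{m_0^2}=\frac{4u^2}9-\frac23(3-n)\rho_0\ge10.\tag{10}$$
*Both inequalities are equalities for $n=2$.*

*Proof.* First set $\varepsilon=0$. Then $V$ is independent of $\theta$, and
$$V_F=A^2e^{K+k\cdot(s-s_0)}\,(Q-2k\cdot s),\qquad Q(s)=K^{ij}(s)k_ik_j.$$
Let $g=K_{ij}(s_0)$, so that $k=\frac u3gs_0$. Decompose $s=\lambda s_0+\eta$ with $K_i(s_0)\eta^i=0$, and write $|\eta|^2=\eta g\eta$. Then $k\cdot s=\lambda u$ and
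$$K=K_0-3\ln\lambda+\frac{|\eta|^2}{2\lambda^2}+O(\eta^3).$$

To expand $Q$, write $K_{ij}(s_0+\eta)=g+g_1+g_2+O(\eta^3)$, where $g_1$ is linear and $g_2$ is quadratic in $\eta$. The identities (1) give
$$s_0gs_0=3,\qquad g_1s_0=-2g\eta,\qquad s_0g_1s_0=0,\qquad s_0g_2s_0=3|\eta|^2.$$
Expanding the inverse matrix to second order,
$$Q(s_0+\eta)=\frac{u^2}9\left[s_0gs_0-s_0g_1s_0-s_0g_2s_0+s_0g_1g^{-1}g_1s_0\right]=\frac{u^2}9\,(3+|\eta|^2).$$
Since $Q$ is homogeneous of degree two, $Q(s)=\frac{u^2}9(3\lambda^2+|\eta|^2)+O(\eta^3)$.

The potential is
$$V=m_0^2\,e^{n(K-K_0)/3}\Big[\rho_0+e^{(3-n)(K-K_0)/3}\,e^{u(\lambda-1)}\,(Q-2u\lambda)\Big].$$
At $\eta=0$ the bracket equals $\rho_0-h(\lambda)$, where
$$h(\lambda)=\tfrac u3\,\lambda^{n-2}e^{u(\lambda-1)}(6-u\lambda).$$
We have $h(1)=\rho_0$, and $h'(1)=0$ is exactly (7). Also $(\ln h)''(1)=-(n-2)-u^2/(6-u)^2$. The bracket has no term linear in $\eta$. Up to cubic terms, therefore,
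$$\frac V{m_0^2}=\frac{\rho_0}2\Big[n-2+\frac{u^2}{(6-u)^2}\Big](\lambda-1)^2+\Big[\frac{u^2}9-\frac{(3-n)\rho_0}6\Big]|\eta|^2.$$
The saxion kinetic term at $s_0$ is $\frac34(\partial\lambda)^2+\frac14|\partial\eta|^2$, which gives the masses in (10). The inequalities follow from $m_\parallel^2/m_0^2\ge\frac29u^3/(6-u)$, $u\ge5$ and $\rho_0\le5/3$.

Now restore $\varepsilon$. Then $W_i/W=k_i+\varepsilon F_i+O(\varepsilon^2)$, and $K^{ij}k_j=\frac u3s_0^i$ at $s_0$. The first-order term in (2) is
$$V_1(s_0,\theta)=-2m_0^2\,{\rm Re}\left[\rho_0F+\Big(1-\frac u3\Big)s_0^iF_i\right]=m_0^2\,v(\theta),$$
by (9). The axions enter $V$ only through $F$ and its derivatives, which are bounded for $s\in B$. Lemma 1 therefore applies with $\Omega=\mathbb R^N$. ∎

Natural inflation needs two terms in (8), and N-flation needs $N+1$.

### 3.3 Any potential from decaying exponentials

On a bounded region, the growing exponential can be traded for decaying ones.

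**Lemma 2.** *Let $R>0$, let $p\ge5R$ and $d\ge0$ be integers, and define*
$$P(\zeta)=\sum_{j=0}^d\binom{p+j-1}j\left(1-e^{-\zeta/p}\right)^j.$$
*Then $|P(\zeta)-e^\zeta|\le2^{p-d}$ for $|\zeta|\le R$. As a polynomial in $e^{-\zeta/p}$, $P$ has degree $d$, and the absolute values of its coefficients sum to at most $2^{p+1}4^d$.*

*Proof.* Put $X=1-e^{-\zeta/p}$, so that $|X|\le e^{1/5}-1<\frac14$. Then $P$ is the truncated binomial series of $e^\zeta=(1-X)^{-p}$. Its coefficients are at most $2^{p+j}$, so the tail is at most $\sum_{j>d}2^{p-j}=2^{p-d}$. Expanding $X^j$ costs a further factor $2^j$, which gives the last claim. ∎

**Theorem 3.** *Let $2\le n\le3$, let $v$ be any smooth function on a compact box $\Omega$, and fix $\gamma>0$ and $q_*\ge0$. For every sufficiently small $\varepsilon$ there is a finite sum (3), with all components of all $q_l$ at least $q_*$, that has a valley over $\Omega$ with*
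$$\left\|\frac{V_{\rm eff}}{\varepsilon m_0^2}-v\right\|<\gamma.$$
*The saxion masses are given by (10), up to $O(\varepsilon)$.*

*Proof.* Extend $v$ to a smooth periodic function on a larger box. Truncate its Fourier series so that the error in $\|\cdot\|$ is below $\gamma/2$, and let $W$ be the corresponding superpotential (8).

The function $We^{q_*\sum_ix^i}$ is a finite sum of products of factors $e^{\mu_ix^i}$. Replace every factor that has $\mu_i>0$ by $P(\mu_ix^i)$, and multiply the result by $e^{-q_*\sum_ix^i}$. All exponents now have components at least $q_*$.

Choose $p$ and $d$ so that $W$ changes by at most $\varepsilon^2$ on a fixed complex neighborhood of $B\times\Omega$. By Cauchy's estimates, its first three derivatives change by $O(\varepsilon^2)$. Hence $V$ changes by $O(\varepsilon^2)$ in $\|\cdot\|$, and Lemma 1 applies as in Theorem 2. ∎

In particular, every instanton action can be made as large as we wish. Only the differences between the actions need to be small.

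## 4 How long can a valley be?

Throughout this section all terms of (3) are decaying, with arbitrary complex coefficients. Infinite sums are allowed if they converge absolutely for $s$ in a neighborhood of $B$.

We study the *volume axion*, the direction $\theta=\theta_0+ts_0$. By (1), its canonical field is $\sqrt6\,t$. Put
$$T_0=\tfrac12s_0+i\theta_0,\qquad\omega_l=q_l\cdot s_0\ge0,\qquad w(z)=W(T_0+zs_0)=\sum_jc_je^{-\omega_jz}.\tag{11}$$
In the last sum, terms with equal $\omega_l$ have been combined.

### 4.1 A valley cannot close

**Theorem 4.** *If all terms of $W$ are decaying and $n\ge0$, no valley contains a complete line $\theta_0+ts_0$, $t\in\mathbb R$. In particular, no valley covers the whole axion torus.*

*Proof.* Let $W^{(\omega)}$ be the sum of the terms with $\omega_l=\omega$. Under $T\to T+zs_0$, it and its gradient are multiplied by $e^{-\omega z}$. Set $s=\lambda s_0$ and average (2) over $t$. The cross terms drop out, leaving
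$$\langle V\rangle=e^{K_0}\sum_\omega e^{-(\lambda-1)\omega}\left[\frac{K^{ij}W^{(\omega)}_i\bar W^{(\omega)}_j}\lambda+\frac{2\omega|W^{(\omega)}|^2}{\lambda^2}\right]_{T_0}+\frac{De^{nK_0/3}}{\lambda^n}.\tag{12}$$
Every term is non-increasing in $\lambda$.

A valley would require $V(\lambda s_0,\theta)-V(s_0,\theta)>0$ along the whole line, where $\lambda>1$ is chosen so that $\lambda s_0\in\partial B$. This difference is almost periodic in $t$, so it would have a positive mean. That contradicts (12). ∎

Together with Theorem 2, this shows that complete valleys exist precisely when growing exponentials are allowed.

For $N=1$ one can also exclude strongly curved valleys that lie below the uplift energy. Let $W$ be a power series in $e^{-aT}$ that converges on a closed curve $s=s(\theta)$ winding around the axion circle. The maximum of $|W|$ over the region $s\ge s(\theta)$ is attained on the curve. At that point ${\rm Re}\,(W'\bar W)\le0$, so (2) gives $V\ge U$.

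### 4.2 Three bounds on the length

Consider the segment $|t|\le\tau$ at $s=s_0$. Its length is $L=2\sqrt6\,\tau$. Since $V_F=V-U$, the energy on the segment lies below the uplift energy when
$$V_F\le-\rho\,m_{3/2}^2<0,\qquad0<\rho\le3.\tag{13}$$
We call $\rho$ the *depth*. No flatness or stability is assumed in what follows.

We use three measures of the complexity of $W$:

- the number of terms, $M$;
- the degree of cancellation at the midpoint, ${\cal C}=\sum_l|A_le^{-q_l\cdot T_0}|\,/\,|W(T_0)|$;
- the smallest nonzero difference $\Delta$ between the $\omega_l$, which are twice the instanton actions.

**Theorem 5.** *Suppose (13) holds on the segment, and let $y_\rho=3-\sqrt{9-3\rho}\ge\rho/2$. Then*
$$L\le\frac{2\pi\sqrt6}{y_\rho}\,(M-1),\qquad L\le\frac{2\sqrt6}{y_\rho}\,\ln{\cal C},\qquad L\le\frac{2\pi\sqrt6}\Delta\,\frac{6-\rho}\rho.\tag{14}$$
*The first and third bounds are for finite sums. The second also holds for infinite ones.*

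*Proof.* Let $y=w'/w$, evaluated at $z=it$. The Cauchy–Schwarz inequality and (1) give $|s^iW_i|^2\le3K^{ij}W_i\bar W_j$. So (2) implies $V_F\ge m_{3/2}^2(\frac13|y|^2-2\,{\rm Re}\,y)$, and (13) gives
$$|y-3|^2\le9-3\rho,\qquad\frac d{dt}\arg w(it)={\rm Re}\,y\ge y_\rho.\tag{15}$$
The phase of $W$ must therefore increase along the segment, although the phase of each of its terms is non-increasing. This is a superoscillation, a phenomenon whose exponential cost is familiar for band-limited signals [18].

*First bound.* We adapt the classical method for counting zeros of exponential sums [19]. Divide $w$ by its term with the smallest $\omega_j$. This does not decrease ${\rm Re}\,y$, so we may assume that $w$ is $1$ plus at most $M-1$ terms with distinct positive exponents.

Choose $t_1<t_2$, arbitrarily close to $-\tau$ and $\tau$, so that $w$ has no zeros on the rays $z=\xi+it_{1,2}$, $\xi\ge0$. On each ray, ${\rm Im}\,w$ is a real exponential sum with at most $M-1$ terms. By Rolle's theorem it either vanishes identically or has at most $M-2$ zeros. Between consecutive zeros $\arg w$ changes by at most $\pi$. Its net change along each ray is therefore at most $(M-1)\pi$ in absolute value.

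Apply the argument principle to the half-strip between the rays, using $w\to1$ at infinity. The increase of $\arg w$ from $it_1$ to $it_2$ equals the contribution of the two rays minus $2\pi$ times the number of enclosed zeros. It is thus at most $2\pi(M-1)$. By (15), $2\tau y_\rho\le2\pi(M-1)$.

*Second bound.* For ${\rm Re}\,z\ge0$ we have $|w|\le{\cal M}\equiv{\cal C}|w(0)|$. Take $0<\kappa<y_\rho$ and define, with the principal square root,
$$G(z)=w(z)\exp\left[\kappa\left(\sqrt{z^2+\tau^2}-z\right)\right].$$
The exponent tends to zero at infinity, and it is purely imaginary at $z=it$ for $|t|\ge\tau$.

Suppose $\sup|G|>{\cal M}$ on the closed half-plane. By the maximum principle, the supremum is attained at some $z=it$ with $|t|<\tau$. At such a point, however,
$$\frac{\partial\ln|G|}{\partial\,{\rm Re}\,z}={\rm Re}\,y-\kappa>0,$$
so it is not a maximum. Hence $|G(0)|=|w(0)|e^{\kappa\tau}\le{\cal M}$. Letting $\kappa\to y_\rho$ gives $y_\rho\tau\le\ln{\cal C}$.

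*Third bound.* We use the Montgomery–Vaughan theorem [20]. It states that for real frequencies separated by at least $\Delta$, and any interval $I$ of length $\ell$,
$$\int_I\Big|\sum_ja_je^{-i\omega_jt}\Big|^2dt=\Big(\ell+\frac{2\pi\vartheta}\Delta\Big)\sum_j|a_j|^2\qquad\text{with }|\vartheta|\le1.$$
By (15), $|w'-3w|^2\le(9-3\rho)|w|^2$ on the segment. The coefficients of $w'-3w$ are $-(\omega_j+3)c_j$, and $\omega_j+3\ge3$. Integrating with $\ell=2\tau$, we find
$$9\Big(\ell-\frac{2\pi}\Delta\Big)\le(9-3\rho)\Big(\ell+\frac{2\pi}\Delta\Big).$$
This rearranges to the third bound. ∎

The third bound is related to the observation that a large decay constant calls for a small instanton action [21], and to its evasion by two nearly equal exponents [5]. It shows that nearly equal actions are necessary for a long valley of fixed depth. The first two bounds show that a pair of such terms is not sufficient.

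### 4.3 The bounds are attained up to constants

Take any model (8), (9), and fix a small $\varepsilon$. Replace it by
$$W=A\,P(k\cdot x)\,(1+\varepsilon F).$$
All of its terms are decaying. Let $\Omega$ be the slab $|k\cdot\theta|\le u\tau$, which contains the segment of length $L$ through $\theta_0=0$.

On a complex neighborhood of $B\times\Omega$ of fixed thickness, $|k\cdot x|\le R=u\tau+{\rm const}$. In Lemma 2, choose
$$p=\lceil5R\rceil,\qquad d=p+\lceil\log_2\varepsilon^{-2}\rceil.$$
Then $|P-e^{k\cdot x}|\le\varepsilon^2$ on this neighborhood. The superpotential (8) and its derivatives are bounded uniformly in $\theta$, so the constants in Lemma 1 do not depend on $L$.

We obtain a valley over $\Omega$ with the potential and masses of Theorem 2. It satisfies (13) with $\rho=1.4$. Since $p$ and $d$ are $O(L)$ for large $L$, Lemma 2 gives
$$M=O(L),\qquad\ln{\cal C}=O(L).$$
For $F=0$ we also have $\Delta=u/p$, so that $1/\Delta=O(L)$.

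Comparing with (14), we conclude that at any fixed depth $\rho\le1.4$ *the smallest possible values of $M$, $\ln{\cal C}$ and $1/\Delta$ all grow linearly with $L$.*

## 5 Discussion

A logarithmic Kähler potential is not an obstruction to an axion valley, and perturbative corrections to $K$ are not needed to separate the saxions from the axions. The restriction comes from the sign of the exponents in $W$. By Theorem 5, a long valley along the volume axion must have at least one of three features:

- a small depth, as in Sec. 3.1;
- a growing exponential, as in Sec. 3.2;
- many finely cancelling terms, as in Sec. 3.3.

We have constructed each possibility for every no-scale Kähler potential of the type defined in Sec. 2.

For $N=1$, the predictions in the limit $\varepsilon\to0$ are those of single-field inflation with the potential $v$. The valley is not a geodesic, but its squared turning rate is $\frac23\dot\phi^2$. The resulting corrections, of relative size $\dot\phi^2/m_s^2$ [22], vanish in this limit. The pure cosine is disfavored by the data, which give $r<0.036$ [23]. Theorem 3 covers plateau potentials as well, with control of the two derivatives that determine $n_s$ and $r$. For example, $v=(1-e^{-\sqrt{2/3}\,\phi})^2$ gives the usual $n_s\simeq1-2/N_e$ and $r\simeq12/N_e^2$ for $N_e$ e-foldings. The overall scale of $W$ sets the amplitude of the perturbations.

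The results have clear limits. All of our models have $H\ll m_{3/2}$ and neglect corrections to $K$. The racetrack (4) needs very small exponents, where higher instantons are not automatically suppressed. The decaying versions of the deep valley are severely tuned. In the second bound of (14) one may replace $y_\rho$ by the minimum of ${\rm Re}\,y$, which is close to 5 for these models, so $L=15$ already requires ${\cal C}>10^6$. Finally, the bounds concern only the volume axion. They do not restrict valleys in the $N-1$ orthogonal directions, such as those of [11, 12].

The most economical model is (8). Growing exponentials have been argued to arise from gaugino condensation on magnetized branes once the dilaton is fixed [13]. Whether a compactification can supply one with the required closely spaced companions remains open.
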